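\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\capa}{cap}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Functionals of Poisson integrals with extrema at reproducing kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kulikov proved that reproducing kernels maximize monotone functionals on the Hardy spaces and convex functionals on the Bergman spaces of the disk. We extend both theorems from analytic functions to the solutions of a two-parameter family of M\"obius invariant equations, and the first one to arbitrary boundary data in $L^p$, $1<p<\infty$. The parameters fill a square, and the analytic functions sit on one of its sides. In the disk, for $p\ge2$, the first theorem fails at every real point outside this square. The positive results are also proved in the unit ball of $\Cm^n$.
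\end{abstract}
\maketitle

\section{Introduction}
Our functions live in the unit ball $\B$ of $\Cm^n$, $n\ge1$. A reader interested only in the disk may put $n=1$ throughout. Let $\sigma$ be the normalized measure on the sphere $\Sp=\partial\B$, let $V$ be the normalized volume on $\B$, and let
$$dm=(1-|z|^2)^{-n-1}dV$$
be the M\"obius invariant measure. We write $R=\sum z_j\partial_j$ and $\bar R=\sum\bar z_j\bar\partial_j$.

\begin{definition}
Let $a,b\in\R$. A smooth function $f:\B\to\Cm$ is called $(a,b)$-harmonic if
\begin{equation}\label{pde}
\sum_{j,k}(\delta_{jk}-z_j\bar z_k)\partial_j\bar\partial_kf=aRf+b\bar Rf+abf.
\end{equation}
To such a function we attach $u_f(z)=|f(z)|(1-|z|^2)^{(a+b)/2}$.
\end{definition}

\begin{definition}
The $(a,b)$-Poisson integral of $h\in L^1(\Sp)$ is
$$P_{a,b}h(z)=\int_\Sp\frac{(1-|z|^2)^{n-a-b}\,h(\zeta)}{(1-\la z,\zeta\ra)^{n-a}(1-\la\zeta,z\ra)^{n-b}}\,d\sigma(\zeta).$$
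\end{definition}

These notions come from \cite{Ge,ABC}, where the parameters have the opposite signs. Poisson integrals are $(a,b)$-harmonic. The smooth radial solutions of \eqref{pde} are the multiples of the hypergeometric function
$$f_0(z)=P_{a,b}1(z)=F(a,b;n;|z|^2),$$
and we put $u_0=u_{f_0}$. The natural exponent for the boundary data is $p=2n/(a+b)$. Indeed, let $\mathcal P(z,\zeta)=(1-|z|^2)^n|1-\la z,\zeta\ra|^{-2n}$, which has integral $1$ in $\zeta$. If $1<p<\infty$ and $f=P_{a,b}h$, then H\"older's inequality gives
\begin{equation}\label{point}
u_f(z)\le\int_\Sp\mathcal P(z,\zeta)^{1/p'}|h(\zeta)|\,d\sigma(\zeta)\le\|h\|_p .
\end{equation}

If $a=0$, then all analytic functions solve \eqref{pde}, $f_0\equiv1$, and $P_{0,b}$ recovers an analytic function in $H^1$ from its boundary values. For analytic functions in the disk, Kulikov \cite{Ku} adapted the method of Nicola and Tilli \cite{NT} to prove two theorems. Among the unit vectors of the Hardy space $H^p$, the function $f\equiv1$ maximizes $\int G(|f|^p(1-|z|^2))dm$ for every increasing $G$. Among the unit vectors of the Bergman space $A^p_\alpha$, it maximizes $\int G(|f|^p(1-|z|^2)^\alpha)dm$ for every convex $G$.

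Later work includes the cases of equality and other surfaces \cite{Fr,KNOT}, stability \cite{Me}, and the Dirichlet range \cite{Ll,BKSZ}. Li and Su \cite{LS} treated analytic functions in the ball under an isoperimetric hypothesis, which Kalaj \cite{Ka} has recently proved. The level set argument behind these results needs a constant lower bound for the invariant Laplacian of $\log u_f$. General solutions of \eqref{pde} satisfy no such bound. We show that both theorems nevertheless hold for them when $(a,b)$ lies in the square
$$\mathcal Q=[0,n]^2\setminus\{(0,0),(n,n)\}.$$

\begin{theorem}\label{Hardy}
Let $(a,b)\in\mathcal Q$ and $p=2n/(a+b)$, and let $G:[0,\infty)\to[0,\infty)$ be increasing. Among all $h\in L^p(\Sp)$ with $\|h\|_p=1$, the integral
$$\int_\B G\big(|P_{a,b}h(z)|^p(1-|z|^2)^n\big)\,dm(z)$$
is largest for $h\equiv1$.
\end{theorem}

\begin{theorem}\label{Bergman}
Let $(a,b)\in\mathcal Q$, or let $ab=0<a+b$. Let $q>0$ be such that $u_0\in L^q(m)$, and let $G:[0,\infty)\to\R$ be convex with $G(0)=0$. Among all $(a,b)$-harmonic $f$ with $\|u_f\|_{L^q(m)}=\|u_0\|_{L^q(m)}$, the integral
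$$\int_\B G\big(u_f(z)^q\big)\,dm(z)$$
is largest for $f=f_0$.
\end{theorem}

Kulikov's Bergman theorem is the case $n=1$, $a=0$, $b=2\alpha/q$ of Theorem \ref{Bergman}, restricted to analytic $f$. His Hardy theorem for $p\ge2$ is the case $n=1$, $a=0$ of Theorem \ref{Hardy}, restricted to $h\in H^p$. For $p<2$ it follows by taking $(a,b)=(0,1)$ and $h=O^{p/2}$, where $O$ is the outer factor of $f$. In particular, his bound holds with the same constant on all of $L^p$, $p\ge2$.

By \eqref{point} and \cite[1.4.10]{Ru}, $u_0\in L^q(m)$ when $q>\max(p,p')$. Taking $G$ to be a power, we obtain the following chain of inequalities.

\begin{corollary}
Let $(a,b)\in\mathcal Q$, $p=2n/(a+b)$ and $\max(p,p')<q_1<q_2<\infty$. If $h\in L^p(\Sp)$ and $f=P_{a,b}h$, then
$$\frac{\|u_f\|_{L^{q_2}(m)}}{\|u_0\|_{L^{q_2}(m)}}\le\frac{\|u_f\|_{L^{q_1}(m)}}{\|u_0\|_{L^{q_1}(m)}}\le\|h\|_p .$$
\end{corollary}

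For $n=1$ and $a=b$ the kernel is positive, and the second inequality belongs to the family of conformally invariant extension inequalities studied in \cite{HWY,Ch,Gl}. For $a\ne b$ the kernel is complex and its oscillation affects the extremal function, so one cannot pass to absolute values.

In the disk the analytic functions turn out to be a borderline case.

\begin{theorem}\label{range}
Let $n=1$, let $a,b\in\R$, and suppose that $p=2/(a+b)$ lies in $[2,\infty)$. The conclusion of Theorem \ref{Hardy} holds for every increasing $G$ if and only if $(a,b)\in\mathcal Q$.
\end{theorem}

For $p<2$, and for $n\ge2$, we have not determined the largest possible range.

The extremal functions are generated by the M\"obius group. For $v\in\B$ let $\varphi_v$ be the involution of $\B$ that exchanges $0$ and $v$. For a function $f$ on $\B$ or on $\Sp$ put
$$T_vf(z)=f(\varphi_v(z))\frac{(1-|v|^2)^{(a+b)/2}}{(1-\la z,v\ra)^b(1-\la v,z\ra)^a}.$$
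Then $T_v^2=\mathrm{Id}$ and $u_{T_vf}=u_f\circ\varphi_v$, and $T_v$ preserves \eqref{pde}, as we check below. Let $K_v=T_vf_0$ on $\B$ and $k_v=T_v1$ on $\Sp$. For $n=1$ and $a=0$ these are the normalized reproducing kernels of \cite{Ku}. Suppose that the maximum is finite and that $G$ is strictly increasing in Theorem \ref{Hardy}, or strictly convex in Theorem \ref{Bergman}. We will see that the maximizers are then exactly the unimodular multiples of $k_v$ and of $K_v$, respectively.

For $n\ge2$ the two main theorems use the isoperimetric theorem of the preprint \cite{Ka}. For $n=1$ the classical isoperimetric inequality is enough.

Section 2 contains the main step, a monotonicity theorem for the rearrangement of $u_f$. Theorems \ref{Hardy} and \ref{Bergman} are derived from it in Sections 3 and 4. Section 5 proves a sharp coefficient estimate, which Section 3 uses when $p<2$. Theorem \ref{range} is proved in Section 6.

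\section{Monotonicity for the rearrangements}
We scale the Bergman metric so that its Laplace--Beltrami operator is
$$\Delta=(1-|z|^2)\sum_{j,k}(\delta_{jk}-z_j\bar z_k)\partial_j\bar\partial_k .$$
Gradients and divergences refer to this metric. We multiply volume and surface measure by the same constant, so that the volume becomes $m$. The ball $\{|z|^2<x\}$ has measure $s=(x/(1-x))^n$. Regarding $s$ as a function on $\B$, we find
$$|\nabla s|^2=I(s):=n^2s^2(1+s^{-1/n}),$$
so the boundary of this ball has area $\sqrt{I(s)}$. The isoperimetric inequality says that every smooth relatively compact open set $A\subset\B$ satisfies
\begin{equation}\label{iso}
|\partial A|^2\ge I(m(A)),
\end{equation}
with equality only for geodesic balls. See \cite{Os} for $n=1$ and \cite[Theorem 1.1]{Ka} for $n\ge2$.

We denote by $u^*(s)$, $s>0$, the decreasing rearrangement of $u$ with respect to $m$.

\begin{theorem}\label{monotone}
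Let $(a,b)\in\mathcal Q$, or let $ab=0<a+b$. Then $u_0$ is a strictly decreasing function of $|z|$ which tends to $0$ at $\Sp$. If $f\not\equiv0$ is $(a,b)$-harmonic and $u=u_f$ tends to $0$ at $\Sp$, then $u^*/u_0^*$ is continuous and nondecreasing on $(0,\infty)$. If this ratio is constant on some interval, then $f$ is a multiple of some $K_v$.
\end{theorem}

Complex conjugation exchanges $a$ and $b$, so we may assume that $a\le b$. Put
$$E=\frac{n(a+b)}2-ab,\qquad B=\frac{n(b-a)}2 .$$
Since $E-B=a(n-b)$ and $E+B=b(n-a)$, our hypothesis gives
\begin{equation}\label{EB}
E\ge B\ge0,\qquad E>0.
\end{equation}
The next lemma replaces the harmonicity of $\log|f|$.

\begin{lemma}\label{local}
Let $f$ be $(a,b)$-harmonic and $w=\log u_f$. On $\{f\ne0\}$ there is a smooth real vector field $Y$ such that
\begin{equation}\label{wY}
\Delta w+|\nabla w|^2=|Y|^2-E,\qquad\dv Y=B .
\end{equation}
For $f=f_0$ we have $|Y|^2=B^2s^2/I(s)$.
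\end{lemma}

\begin{proof}
Put $\rho=\log(1-|z|^2)$ and
$$\{g_1,g_2\}=(1-|z|^2)\sum_{j,k}(\delta_{jk}-z_j\bar z_k)\,\partial_jg_1\,\bar\partial_kg_2 .$$
For real $g$ we have $\{g,g\}=|\nabla g|^2$. Direct computation gives $\Delta\rho=-n$ and
$$\{g,\rho\}=-(1-|z|^2)Rg,\qquad\{\rho,g\}=-(1-|z|^2)\bar Rg,\qquad\{\rho,\rho\}=|z|^2 .$$
Hence, for a local branch $g=\log f$, equation \eqref{pde} is equivalent to
\begin{equation}\label{logform}
\Delta g+\{g+b\rho,\,g+a\rho\}=ab .
\end{equation}
Let $\theta=\operatorname{Im}g$ and $\xi=\frac{b-a}2\rho+i\theta$. Then $g+b\rho=w+\xi$ and $g+a\rho=w-\bar\xi$. The number $\{\xi,w\}-\{w,\bar\xi\}$ is purely imaginary, so the real part of \eqref{logform} reads
$$\Delta w+\frac{n(a+b)}2+|\nabla w|^2-\{\xi,\bar\xi\}=ab .$$
Let $Y$ be the vector field dual to the real form $-(\partial\xi+\overline{\partial\xi})$. It does not depend on the branch of $\theta$, and $|Y|^2=\{\xi,\bar\xi\}$. This proves the first identity.

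Up to the sign convention for the complex structure $J$, we have $Y=-\frac{b-a}2\nabla\rho+J\nabla\theta$. The metric is K\"ahler, so the Hamiltonian field $J\nabla\theta$ has no divergence, and $\dv Y=B$. Finally, $f_0$ is real, so for it $|Y|^2=(B/n)^2|z|^2=B^2s^2/I(s)$.
\end{proof}

Formula \eqref{logform} also shows that $T_v$ preserves \eqref{pde}. Indeed, $\Delta$ and $\{\cdot,\cdot\}$ are invariant under $\varphi_v$. The bracket does not change if an antianalytic function is added to its first argument or an analytic function to its second. It remains to use $\rho\circ\varphi_v=\rho-\log|1-\la z,v\ra|^2+\mathrm{const}$.

Equations \eqref{wY} say that $u_f$ is the modulus of an eigenfunction with energy $E$ of a Laplacian with constant magnetic field. Our proof combines the level set method of \cite{NT,Ku} with a comparison in the spirit of Chiti \cite{Chi}. The idea of estimating the magnetic term on each level set by Stokes' theorem and the Cauchy--Schwarz inequality is due to Erd\H{o}s \cite{Er}.

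\begin{proof}[Proof of Theorem \ref{monotone}]
\emph{The radial solution.} Since $a,b\ge0$, we have $f_0\ge1$. Regard $w_0=\log u_0$ as a function of $s$, and let $\Phi_0(s)$ be the integral of $-\Delta w_0$ over the centered ball of measure $s$. Then $\Phi_0(s)=O(s)$ near $0$, and $\Phi_0=-Iw_0'$ by the divergence theorem. Lemma \ref{local} gives
\begin{equation}\label{ric0}
\Phi_0'=E+\frac{\Phi_0^2-B^2s^2}{I}.
\end{equation}
So $D=\Phi_0-Bs$ solves $D'=E-B+kD$ with $D(0)=0$, where $k=(\Phi_0+Bs)/I=O(s^{1/n-1})$ is integrable at $0$. By \eqref{EB}, $D\ge0$. Therefore
\begin{equation}\label{model}
\Phi_0(s)\ge Bs,\qquad\Phi_0'(s)\ge E>0 .
\end{equation}
It follows that $-w_0'\ge Es/I$. Thus $w_0$ decreases strictly to $-\infty$, and $\log u_0^*(s)=w_0(s)$.

\smallskip
\emph{A differential inequality.} Let $w=\log u$. By ellipticity $u^2$ is real analytic, and it is not constant. Hence its level sets have measure zero. The sets $\{w\ge\tau\}$ are compact subsets of $\{f\ne0\}$, and $w$ has only finitely many critical values on each of them \cite{SS}.

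The function $\tau\mapsto m\{w>\tau\}$ is therefore continuous, and it decreases strictly from $\infty$ to $0$ on $(-\infty,\max w]$. Its inverse is $\tau(s)=\log u^*(s)$. Put
$$A_s=\{w>\tau(s)\},\qquad\Phi(s)=-\int_{A_s}\Delta w\,dm .$$
The function $\Phi$ is continuous, and $\Phi(s)=O(s)$ near $0$.

Apart from finitely many values of $s$ in each bounded interval, $\Sigma=\partial A_s$ is smooth, and $\tau$ and $\Phi$ are smooth near $s$. For such $s$ the divergence theorem and the coarea formula give
$$\Phi=\int_\Sigma|\nabla w|>0,\qquad\ell:=-\tau'(s)=\Big(\int_\Sigma|\nabla w|^{-1}\Big)^{-1},$$
and, by \eqref{wY},
$$\Phi'=-\ell\int_\Sigma\frac{\Delta w}{|\nabla w|}=E+\ell\Big(\Phi-\int_\Sigma\frac{|Y|^2}{|\nabla w|}\Big).$$
The field $Y$ is smooth on the closure of $A_s$, so its flux through $\Sigma$ is $Bs$. Two applications of the Cauchy--Schwarz inequality, together with \eqref{iso}, yield
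\begin{equation}\label{CS}
B^2s^2\le\Phi\int_\Sigma\frac{|Y|^2}{|\nabla w|},\qquad I(s)\le|\Sigma|^2\le\frac\Phi\ell .
\end{equation}
Consequently
\begin{equation}\label{ric}
\Phi'\le E+\frac\ell\Phi\,(\Phi^2-B^2s^2)\le E+\frac{(\Phi^2-B^2s^2)_+}{I}.
\end{equation}

\smallskip
\emph{Comparison.} By \eqref{model}, the numerator in \eqref{ric0} equals its positive part. This is the reason for the condition $E\ge B$. Subtracting \eqref{ric0} from \eqref{ric}, we get
$$(\Phi-\Phi_0)'\le\frac{\Phi+\Phi_0}{I}\,(\Phi-\Phi_0)_+ .$$
The coefficient is $O(s^{1/n-1})$ near $0$, and both functions vanish at $0$. Gronwall's lemma gives
\begin{equation}\label{flux}
\Phi(s)\le\Phi_0(s),\qquad s>0 .
\end{equation}
Now \eqref{CS} shows that $-\tau'\le\Phi/I\le\Phi_0/I=-w_0'$. So $\log(u^*/u_0^*)=\tau-w_0$ is nondecreasing.

\smallskip
\emph{Equality.} Suppose that $u^*=cu_0^*$ on an interval, which we may take to be free of exceptional values. There $\ell=\Phi_0/I$, so $I=|\Sigma|^2=\Phi/\ell$. Thus each $A_s$ is a geodesic ball, and $|\nabla w|$ is constant on its boundary.

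In the corresponding shell a suitable function of $w$ has gradient of length $1$. Its gradient lines are geodesics orthogonal to the spheres $\partial A_s$, so these spheres have a common center $v$. Hence $u=c\,u_0\circ\varphi_v$ in the shell, and by analyticity $|T_vf|=cf_0$ in all of $\B$.

The average of $T_vf$ over the unitary group is a radial solution of \eqref{pde}, so it equals $T_vf(0)f_0$. This has modulus $cf_0$, so the triangle inequality for the average is an equality. We conclude that $T_vf=T_vf(0)f_0$, that is, $f$ is a multiple of $K_v$.
\end{proof}

\section{Weak-type estimate for the Poisson integrals}
Since $\int G(u^p)\,dm=\int_0^\infty G(u^*(s)^p)\,ds$, Theorem \ref{Hardy} and its equality statement are immediate from the following pointwise bound.

\begin{theorem}\label{weak}
Let $(a,b)\in\mathcal Q$, $p=2n/(a+b)$ and $\|h\|_p=1$. Put $u=u_f$, where $f=P_{a,b}h$. Then
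\begin{equation}\label{weakb}
u^*(s)\le u_0^*(s),\qquad s>0 .
\end{equation}
If equality holds for one $s>0$, then $h=ck_v$ with $|c|=1$ and $v\in\B$. For these functions equality holds for all $s$.
\end{theorem}

We first recall the boundary behavior of $P_{a,b}$. Let $H_{jk}$ be the space of harmonic polynomials of bidegree $(j,k)$. For $n=1$ it is zero unless $jk=0$. On $\Sp$ every polynomial in $\zeta,\bar\zeta$ is a finite sum of elements of these spaces. For $\psi\in H_{jk}$ and all real $a,b$,
\begin{equation}\label{modes}
P_{a,b}\psi(z)=\frac{(n-a)_j(n-b)_k}{(n)_{j+k}}\,F(a+k,b+j;n+j+k;|z|^2)\,\psi(z),
\end{equation}
see \cite{ABC}. Indeed, by unitary invariance the left-hand side is $\psi$ times a smooth function of $|z|^2$. Equation \eqref{pde} becomes the hypergeometric equation for this function, and the constant is read off from the lowest term in the expansion of the kernel.

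As $x\to1$, Gauss's formulas give
\begin{equation}\label{gauss}
F(\alpha,\beta;\gamma;x)\sim
\begin{cases}
\dfrac{\Gamma(\gamma)\Gamma(\gamma-\alpha-\beta)}{\Gamma(\gamma-\alpha)\Gamma(\gamma-\beta)},&\gamma>\alpha+\beta,\\[3mm]
\dfrac{\Gamma(\gamma)\Gamma(\alpha+\beta-\gamma)}{\Gamma(\alpha)\Gamma(\beta)}(1-x)^{\gamma-\alpha-\beta},&\gamma<\alpha+\beta,
\end{cases}
\end{equation}
provided that the constants are not zero. Let $0<a,b<n$ and let $h$ be a polynomial. By \eqref{modes} and \eqref{gauss}, uniformly in $\zeta\in\Sp$,
\begin{equation}\label{limit}
\lim_{r\to1}\frac{P_{a,b}h(r\zeta)}{f_0(r\zeta)}=\begin{cases}h(\zeta),&a+b<n,\\ \Lambda h(\zeta),&a+b>n,\end{cases}
\end{equation}
where $\Lambda$ acts on $H_{jk}$ as multiplication by
\begin{equation}\label{lambda}
\lambda_{jk}=\frac{(n-a)_j(n-b)_k}{(b)_j(a)_k}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{weak}]
The function $\int\mathcal P(z,\zeta)^{1/p'}d\sigma(\zeta)$ is the function $u_0$ for the pair $(n/p,n/p)$, so it tends to $0$ at $\Sp$. By \eqref{point}, $u$ tends to $0$ at $\Sp$ when $h$ is bounded, and then by density for all $h\in L^p$. So Theorem \ref{monotone} applies, except in the trivial case $u\equiv0$.

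Assume first that $h$ is a polynomial, $0<a,b<n$ and $a+b\ne n$. Let $\tilde h$ be the limit in \eqref{limit}, and put $q=\max(p,p')$. Then $\|\tilde h\|_q\le1$. This is clear if $a+b<n$, and it is Theorem \ref{coeff} below if $a+b>n$.

In the coordinates $(s,\zeta)$ we have $dm=ds\,d\sigma$ and $s\sim(1-|z|^2)^{-n}$ as $s\to\infty$. By \eqref{gauss}, $su_0^q$ tends to a constant $C>0$. So $su^q\to C|\tilde h(\zeta)|^q$ uniformly, and therefore
$$\limsup_{t\to0}t^q\,m\{u>t\}\le C\|\tilde h\|_q^q\le C .$$
Suppose that $u^*(s_1)=\lambda u_0^*(s_1)$ with $\lambda>1$. By Theorem \ref{monotone}, $u^*\ge\lambda u_0^*$ on $[s_1,\infty)$. Then $\liminf_{t\to0}t^qm\{u>t\}\ge\lambda^qC$, a contradiction. This proves $u^*\le\|h\|_pu_0^*$ in the present case.

By Fatou's lemma, pointwise convergence $u_i\to u$ implies $u^*\le\liminf u_i^*$. For a fixed polynomial $h$, the quantities $u(z)$, $\|h\|_p$ and $u_0^*(s)$ are continuous in $(a,b)\in\mathcal Q$. So the inequality extends to all of $\mathcal Q$. By \eqref{point} and density it then extends to all $h\in L^p$.

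Suppose now that \eqref{weakb} is an equality at $s_1$. The ratio $u^*/u_0^*$ is nondecreasing and at most $1$, so it equals $1$ on $[s_1,\infty)$. By Theorem \ref{monotone}, $f$ is a unimodular multiple of some $K_v$, whence $u(v)=1$. Thus \eqref{point} is an equality at $v$.

We have $|k_v|^p=\mathcal P(v,\cdot)$, and the product of $k_v$ with the kernel of $(1-|v|^2)^{n/p}P_{a,b}$ at $v$ is $\mathcal P(v,\cdot)$. So the unit vectors that give equality in \eqref{point} at $v$ are exactly the functions $ck_v$ with $|c|=1$. Conversely, for these functions $\max u=1=\max u_0$. Theorem \ref{monotone} then gives $u^*\ge u_0^*$.
\end{proof}

The same proof controls the capacity of the superlevel sets. For a compact set $K\subset\B$, let $\capa K$ be the infimum of $\int|\nabla\chi|^2dm$ over compactly supported Lipschitz functions $\chi$ with $\chi\ge1$ on $K$.

\begin{corollary}
In the setting of Theorem \ref{weak}, $\capa\{u\ge t\}\le\capa\{u_0\ge t\}$ for $0<t<1$.
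\end{corollary}

\begin{proof}
We may assume that $u\not\equiv0$. Let $\chi$ be a Lipschitz function on $\R$ which vanishes near $-\infty$ and equals $1$ on $[\log t,\infty)$. The coarea formula, \eqref{flux}, \eqref{model} and \eqref{weakb} give
\begin{align*}
\int|\nabla\chi(w)|^2dm&=\int_\R\chi'(\tau)^2\,\Phi(m\{w>\tau\})\,d\tau\\
&\le\int_\R\chi'(\tau)^2\,\Phi_0(m\{w_0>\tau\})\,d\tau=\int|\nabla\chi(w_0)|^2dm .
\end{align*}
Radial test functions suffice for a ball, so the infimum of the right-hand side is $\capa\{u_0\ge t\}$.
\end{proof}

Among sets of a given measure, balls have the least capacity, so this refines \eqref{weakb}. For a unit vector $f$ of $H^p$ in the disk, it says that the set $\{|f|^p(1-|z|^2)\ge t\}$ has at most the Green capacity of the disk $\{|z|^2\le1-t\}$.

\section{Proof of Theorem \ref{Bergman}}
Let $u=u_f$. By \eqref{wY}, $\Delta u^2\ge-2Eu^2$ where $f\ne0$, and hence everywhere by continuity. We apply the local maximum principle \cite[Theorem 9.20]{GT}, which holds for every positive exponent, and use the invariance of $\Delta$. This bounds $u(z)^q$ by a constant times the integral of $u^q$ over the geodesic ball of radius $1$ about $z$. So $u$ tends to $0$ at $\Sp$, and Theorem \ref{monotone} applies.

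Put $U=(u^*)^q$ and $U_0=(u_0^*)^q$. These functions are bounded, and $G(t)\le Ct$ on bounded intervals. So the integrals of $G(U)$ and $G(U_0)$ exist in $[-\infty,\infty)$.

The ratio $U/U_0$ is continuous and nondecreasing, and $\int U=\int U_0$. Hence there is $s_1>0$ with $U(s_1)=U_0(s_1)=:t_1$, and
$$t_1\le U\le U_0\ \text{ on }(0,s_1],\qquad U_0\le U\le t_1\ \text{ on }[s_1,\infty).$$
Let $\lambda$ be the slope of a supporting line of $G$ at $t_1$. The function $G(t)-\lambda t$ decreases on $[0,t_1]$ and increases on $[t_1,\infty)$. Therefore
$$G(U)-\lambda U\le G(U_0)-\lambda U_0\quad\text{on }(0,\infty).$$
Integration gives $\int G(U)\le\int G(U_0)$.

If $G$ is strictly convex and the two integrals are finite and equal, then $U=U_0$. By Theorem \ref{monotone}, $f$ is then a unimodular multiple of some $K_v$. \qed

\section{Coefficient estimates for $L^p$ functions}
This section uses neither Theorem \ref{monotone} nor the isoperimetric inequality.

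\begin{theorem}\label{coeff}
Let $0<a,b<n$, $a+b>n$ and $p=2n/(a+b)$, and define $\lambda_{jk}$ by \eqref{lambda}. Every polynomial $h=\sum h_{jk}$, $h_{jk}\in H_{jk}$, satisfies
\begin{equation}\label{hls}
\sum_{j,k}\lambda_{jk}\|h_{jk}\|_2^2\le\|h\|_p^2,\qquad\|\Lambda h\|_{p'}\le\|h\|_p .
\end{equation}
\end{theorem}

For $a=b$ this is the sharp Hardy--Littlewood--Sobolev inequality of Lieb \cite{Li} ($n=1$) and of Frank and Lieb \cite{FL} ($n\ge2$). For $n=1$, the limit $b\to1$ is dual to an inequality of Llinares \cite{Ll}. We follow the second variation argument of \cite{FL}, in the subcritical form of Hang and Yang \cite{HY}. To handle $a\ne b$ we use complex variations, in which $\zeta$ and $\bar\zeta$ carry different weights.

\begin{proof}
Put $\delta=a+b-n>0$ and $Q(h)=\int\Lambda h\,\bar h\,d\sigma$. This positive form is the sum in \eqref{hls}. So the second inequality follows from the first by the Cauchy--Schwarz inequality and duality.

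\smallskip
\emph{A spectral inequality.} We use the following standard facts \cite[Chapter 12]{Ru}. The nonzero spaces $H_{jk}$ are irreducible and pairwise inequivalent under the unitary group, and $\zeta_iH_{jk}\subset H_{j+1,k}+H_{j,k-1}$ on $\Sp$.

The operator $\sum_i\bar\zeta_i\Lambda\zeta_i$ commutes with the unitary group, so it is a scalar on each $H_{jk}$. The numbers $\lambda_{jk}$ decrease in both indices, and $\sum|\zeta_i|^2=1$. Hence this scalar is at least
$$\lambda_{j+1,k}=\Big(1-\frac\delta{b+j}\Big)\lambda_{jk}.$$
In the same way, $\sum_i\zeta_i\Lambda\bar\zeta_i\ge(1-\frac\delta{a+k})\lambda_{jk}$ on $H_{jk}$.

Let $c=\min(\frac a{a+1},\frac b{b+1})$. For $(j,k)\ne(0,0)$ we have $\frac{b^2}{b+j}+\frac{a^2}{a+k}\le a+b-c$. Therefore the form $S(h)=\sum_i\big(b^2Q(\zeta_ih)+a^2Q(\bar\zeta_ih)\big)$ satisfies
\begin{equation}\label{spec}
S(h)\ge\big(a^2+b^2-\delta(a+b)\big)Q(h)+\delta c\Big(Q(h)-\Big|\int h\,d\sigma\Big|^2\Big).
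\end{equation}

\smallskip
\emph{A subcritical maximizer.} By \eqref{limit}, \eqref{gauss} and dominated convergence,
\begin{equation}\label{kernel}
\Lambda h(\eta)=\frac{\Gamma(a)\Gamma(b)}{\Gamma(n)\Gamma(\delta)}\int_\Sp\frac{h(\zeta)\,d\sigma(\zeta)}{(1-\la\eta,\zeta\ra)^{n-a}(1-\la\zeta,\eta\ra)^{n-b}} .
\end{equation}
The modulus of the kernel is a constant times $|1-\la\eta,\zeta\ra|^{-2n/p'}$. Fix $r\in(p,2)$. The kernel lies in $L^{r'/2}$ in each variable, uniformly in the other. By Young's inequality, $\Lambda:L^r\to L^{r'}$ is a norm limit of operators with bounded kernels, so it is compact. Hence \eqref{spec} extends to $L^r$, and $Q$ attains its maximum $\kappa=\kappa_r\ge1$ on the unit sphere of $L^r$. Let $h$ be a maximizer.

The Jacobian of $\varphi_v$ on $\Sp$ is $\mathcal P(v,\cdot)$, and
$$1-\la\varphi_v(\eta),\varphi_v(\zeta)\ra=\frac{(1-|v|^2)(1-\la\eta,\zeta\ra)}{(1-\la\eta,v\ra)(1-\la v,\zeta\ra)},$$
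see \cite{Ru}. A change of variables in \eqref{kernel} therefore gives $Q(T_vh)=Q(h)$. So
$$1\le\|T_vh\|_r^r=\int|h|^r\,\mathcal P(v,\cdot)^{1-r/p}\,d\sigma,$$
with equality at $v=0$. Differentiating at $v=0$, we find that $\int|h|^r\zeta_i\,d\sigma=0$ for all $i$.

\smallskip
\emph{The second variation.} Let $\omega$ be bounded with $\int|h|^r\omega\,d\sigma=0$. Comparing the terms of order $\eps^2$ in $Q((1+\eps\omega)h)\le\kappa\|(1+\eps\omega)h\|_r^2$ gives
$$Q(\omega h)\le\kappa\int|h|^r\big(|\omega|^2+(r-2)(\re\omega)^2\big)d\sigma .$$
We apply this to $\omega=b\zeta_i+a\bar\zeta_i$ and to $\omega=\sqrt{-1}\,(b\zeta_i-a\bar\zeta_i)$, and add over all $i$. The cross terms cancel, and we obtain
$$S(h)\le\kappa\Big(a^2+b^2+\frac{r-2}2(a+b)^2\Big).$$
Since $\frac{p-2}2(a+b)=-\delta$ and $|\int h\,d\sigma|\le1$, this and \eqref{spec} imply
$$\delta c\,(\kappa_r-1)\le\frac{r-p}2(a+b)^2\kappa_r .$$
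Thus $\kappa_r\to1$ as $r\to p$. For any polynomial $h$ we may now let $r\to p$ in $Q(h)\le\kappa_r\|h\|_r^2$.
\end{proof}

\section{Proof of Theorem \ref{range}}
One direction is Theorem \ref{Hardy}. For the other, we may assume by symmetry that $a<0<b$ and $0<a+b\le1$. We show that for $h=\zeta$ or for $h=\bar\zeta$,
\begin{equation}\label{fail}
m\{u>t\}>m\{u_0>t\}\quad\text{for all small }t>0 .
\end{equation}
The conclusion of Theorem \ref{Hardy} then fails when $G$ is the indicator function of $(t^p,\infty)$.

Put $x=|z|^2$, $y=1-x$ and $g=F(a+1,b+1;2;x)$, so that $df_0/dx=abg$. Comparing Taylor coefficients in \eqref{modes}, we find
$$P_{a,b}\zeta=z(f_0-ayg),\qquad P_{a,b}\bar\zeta=\bar z(f_0-byg).$$
With $\eta=yg/f_0$, the ratio $u/u_0$ equals $\sqrt x\,|1-a\eta|$ for $h=\zeta$ and $\sqrt x\,|1-b\eta|$ for $h=\bar\zeta$. We claim that for one of the two choices
\begin{equation}\label{gain}
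u\ge(1+y/2)u_0\quad\text{for all small }y .
\end{equation}

Suppose first that $a$ is not an integer. By \eqref{gauss}, $g\sim Cy^{-a-b}$ as $y\to0$, with $C\ne0$. Integrating $df_0/dx=abg$ leaves three possibilities, in which $C'\ne0$:
\begin{itemize}
\item $a+b=1$ and $\eta\sim C'/\log(1/y)$;
\item $a+b<1$, $f_0$ has a nonzero limit, and $\eta\sim C'y^{1-a-b}$;
\item $a+b<1$, $f_0\to0$, and $-ab\eta\to1-a-b$.
\end{itemize}
In each case $\eta$ eventually has a fixed sign, and $|\eta|/y\to\infty$. Since $a<0<b$, \eqref{gain} holds with $h=\zeta$ if $\eta>0$, and with $h=\bar\zeta$ if $\eta<0$.

Suppose next that $a=-k$ is an integer. Then $f_0$ and $g$ are polynomials in $x$. At $x=1$ we have $f_0=(1-b)_k/k!\ne0$, because $b>k$, and the hypergeometric equation gives $g=-f_0/(a+b)$. So for $h=\bar\zeta$,
$$\frac u{u_0}=1+\Big(\frac b{a+b}-\frac12\Big)y+O(y^2).$$
Since $b>a+b$, this proves \eqref{gain}.

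In all cases $d\log u_0/d\log y=\frac{a+b}2-ab\eta$ has a finite positive limit as $y\to0$. Fix $y_0$ so small that on $(0,y_0]$ this derivative lies between two positive constants and \eqref{gain} holds. For small $t$ define $y_t<y_0$ by $u_0=t$. Then
$$m\{u_0>t\}\le m\{y>y_t\}=1/y_t-1 .$$
By \eqref{gain}, there is $c>0$ independent of $t$ such that $u>t$ whenever $y_t-cy_t^2\le y\le y_0$. Also $u>0$ almost everywhere, so the part of $\{y\ge y_0\}$ where $u\le t$ has measure $o(1)$ as $t\to0$. Hence
$$m\{u>t\}\ge\frac1{y_t-cy_t^2}-1-o(1)\ge\frac1{y_t}-1+c-o(1),$$
which proves \eqref{fail}. \qed

\end{document}
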